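\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\iri}{\hookrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\title[Control theorems via Hilbert's Theorem 90]{Control theorems for $\ell$-adic Lie extensions of function fields via Hilbert's Theorem 90}
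\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the control theorems of Bandini and Valentino for the Selmer groups of an abelian variety in an $\ell$-adic Lie extension of a global field of characteristic $p$. For $\ell=p$, one application of Hilbert's Theorem 90 to the formal group replaces both local duality for abelian varieties and rigid analytic uniformization. The argument allows any ordinary semistable reduction at the ramified places.
\end{abstract}

\maketitle

\noindent{\bf MSC (2020):} 11R23 (primary), 11G10, 11R58 (secondary).

\noindent{\bf Keywords:} control theorems, Selmer groups, formal tori, function fields.

\section{Introduction}
The Iwasawa theory of an abelian variety starts from a comparison between its Selmer group over an infinite Galois extension and its Selmer groups over the finite layers. Such control theorems go back to Mazur \cite{Ma}. They supply the finitely generated modules needed to formulate Main Conjectures, including the non-commutative one of \cite{CFKSV}.

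Let $F$ be a global field of characteristic $p>0$ and $A/F$ an abelian variety of dimension $g$. Let $K/F$ be a Galois extension whose group $G$ is an $\ell$-adic Lie group and whose set $S$ of ramified places is finite. Write $\Sigma$ for the union of $S$ with the set of places of bad reduction. Throughout, $F'$ runs over the finite extensions of $F$ inside $K$, and we study the restriction maps
\[ a_{F'}:\Sel_A(F')_\ell\longrightarrow \Sel_A(K)_\ell^{\Gal(K/F')}\ . \]

For $\Z_p^d$-extensions these maps were treated by Bandini and Longhi \cite{BL} and by Tan \cite{T} (see also the survey \cite{BBL}). The theorems for general $G$ are due to Bandini and Valentino \cite[Theorems 3.2 and 5.3]{BV}. The hard case is $\ell=p$, where one must bound $H^1(L/E,A(L))$ for a ramified extension $L$ of a local field $E$. For good ordinary reduction, \cite{BV} invokes \cite[Theorem 2]{T}, whose proof combines the $p$-part of local duality for abelian varieties in characteristic $p$ with a study of points over purely inseparable extensions. For split multiplicative reduction it uses Mumford's uniformization. A different route, for extensions containing the constant $\Z_p$-extension, is that of Ochiai and Trihan \cite[Section 4]{OT}, who use an auxiliary Selmer group built from the connected--\'etale sequence.

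We replace these arguments with two observations, valid for all ordinary reduction types at once. Both come from the fact that the formal group $\wh A$ becomes $\wh{\mathbb G}_m^g$ over the completed maximal unramified extension.
\begin{itemize}
\item[{\bf 1.}] The group $H^1(L/E,\wh A)$ is governed by the first cohomology of the units, which is cyclic at each finite level by Hilbert's Theorem 90.
\item[{\bf 2.}] The geometric points of $\wh A$ are $p$-divisible, so the $p$-torsion of $A(L)/\wh A(L)$ has order at most $p^g$, however ramified $L$ is.
\end{itemize}
The idea of splitting $\wh A$ while keeping track of Frobenius belongs to Mazur \cite[Section 4]{Ma} and to Lubin and Rosen \cite{LR} (see also \cite{H}), who use it to compute norm groups. Applying it directly to $H^1$ removes the need for duality. The global reduction is Mazur's usual one, and the use of generators and relations for Lie groups follows Greenberg \cite{G} and \cite{BV}. Beyond basic Galois and flat cohomology, the proofs use textbook facts on uniform groups, the unramified cohomology of $A$, the Weil pairing, and the correspondence between formal and $p$-divisible groups.

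The paper is organized as follows. Section \ref{SecNot} reduces the problem to local estimates. Section \ref{SecL} treats $\ell\ne p$, where our changes to \cite{BV} are modest, and proves the following.

\begin{thm}\label{ThmL}
Let $\ell\neq p$. Then $\Ker(a_{F'})$ and $\Coker(a_{F'})$ are cofinitely generated over $\Z_\ell$, with coranks bounded independently of $F'$. Both are finite if $A[\ell^\infty](K)$ is finite.
\end{thm}

Section \ref{SecP} treats $\ell=p$. Ordinary reduction (Definition \ref{DefOrd}) includes good ordinary and split multiplicative reduction.

\begin{thm}\label{ThmP}
Let $\ell=p$ and let $A$ have ordinary reduction at every place of $S$.
\begin{itemize}
\item[{\bf 1.}] $\Ker(a_{F'})$ and $\Coker(a_{F'})$ are cofinitely generated over $\Z_p$.
\item[{\bf 2.}] If the places of $S$ have open decomposition groups in $G$, the coranks are bounded independently of $F'$.
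\item[{\bf 3.}] Suppose that $A[p^\infty](K)$ is finite and that, at every place of $S$, the reduction is good ordinary and inertia is open in the decomposition group. Then $\Ker(a_{F'})$ and $\Coker(a_{F'})$ are finite. If the places of $\Sigma$ also have open decomposition groups in $G$, the orders are bounded independently of $F'$.
\end{itemize}
\end{thm}

These statements contain the two control theorems of \cite{BV}. One point of reading should be made explicit. The closing parenthesis of \cite[Theorem 5.3]{BV}, on bounded orders, names only the decomposition groups at the bad places. We keep in force the openness assumption at $S$ made in the preceding sentence of that theorem, and Example \ref{Exe} shows that the bound is false without it. Section \ref{SecMod} deduces finite generation over Iwasawa algebras.

\section{Setting and notations}\label{SecNot}

\subsection{Fields}
For a valued field $L$, we write $\OO_L$, $\m_L$ and $k_L$ for its valuation ring, maximal ideal and residue field. The letter $E$ denotes a completion of some $F'$. We write $E^{ur}$ for its maximal unramified extension, $\breve E$ for the completion of $E^{ur}$, and $\varphi$ for the Frobenius of $\breve E/E$. The dual of $A$ is $B$.

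\subsection{Modules}
For an $\ell$-primary torsion abelian group $N$, put
\[ r(N):=\dim_{\F_\ell}N[\ell]\ . \]
Thus $r(N)\leqslant n$ exactly when every finite subgroup of $N$ can be generated by $n$ elements. It follows that such a bound passes to subgroups, quotients and direct limits, and that $r$ is subadditive in exact sequences. The group $N$ is cofinitely generated over $\Z_\ell$ if and only if $r(N)$ is finite, and its corank is then at most $r(N)$.

\subsection{$\ell$-adic Lie groups}
We use the following facts from \cite[Corollary 8.34 and Theorems 3.8, 3.10, 4.5, 4.35]{DdSMS}. The group $G$ has an open normal uniform subgroup. A finitely generated powerful pro-$\ell$ group is uniform if and only if it is torsion free. A uniform group of dimension $d$ has rank $d$ and a pro-$\ell$ presentation with $d$ generators and $\binom d2$ relations. A pro-$\ell$ group of rank at most $d$ has an open characteristic powerful subgroup of index bounded in terms of $d$ and $\ell$.

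\begin{lem}\label{Lie}
There is an integer $c$, depending only on $G$, with the following property. For every closed subgroup $V\subseteq G$ and every discrete $\ell$-primary $V$-module $N$, the groups $H^1(V,N)$ and $H^2(V,N)$ are subquotients of $N^c$.
\end{lem}

\begin{proof}
Restriction to a Sylow subgroup is injective, so we may take $V$ pro-$\ell$. Fix an open normal uniform subgroup $U\subseteq G$, of dimension $d$. The facts above, applied to $V\cap U$, give a uniform normal subgroup of $V$ of dimension at most $d$, whose index $m$ is bounded independently of $V$. Add to its presentation $m$ coset representatives, together with relations describing their products and their action by conjugation. This gives $V=P/R$, with $P$ free pro-$\ell$ on at most $d+m$ generators and $R$ normally generated by at most $\binom d2+m^2+dm$ relators. Let $c$ bound both numbers.

A $1$-cocycle is determined by its values on the generators, which settles $H^1$. As $H^2(P,N)=0$, transgression maps $\Hom_{cont}(R,N)^V$ onto $H^2(V,N)$, and an element of the former group is determined by its values on the relators.
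\end{proof}

\subsection{Selmer groups and the basic sequence}
By the Kummer sequence, the Selmer group can be defined as
\[ \Sel_A(F')_\ell=\Ker\Big\{H^1_{fl}(F',A[\ell^\infty])\to\prod_v H^1(F'_v,A)\Big\}\ . \]
Over infinite extensions one takes direct limits. For a Galois extension $L/E$, put
\[ W(L/E):=H^1(L/E,A(L))[\ell^\infty]=\Ker\big\{H^1(E,A)\to H^1(L,A)\big\}[\ell^\infty]\ . \]
For a place $v$ of $F'$ let $W_v:=W(KF'_v/F'_v)$. The Galois group involved is a decomposition group, hence a closed subgroup of $G$.

Put $V=\Gal(K/F')$ and $M=A[\ell^\infty](K)$, so that $r(M)\leqslant 2g$. The Hochschild--Serre spectral sequence \cite[III.2.20--21]{Mi2} gives an exact sequence
\[ 0\to H^1(V,M)\to H^1_{fl}(F',A[\ell^\infty])\xrightarrow{\ b\ }H^1_{fl}(K,A[\ell^\infty])^V\to H^2(V,M)\ . \]
Set $T_{F'}:=b^{-1}\big(\Sel_A(K)_\ell^V\big)/\Sel_A(F')_\ell$. We obtain an exact sequence
\begin{equation}\label{Basic}
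0\to\Ker(a_{F'})\to H^1(V,M)\to T_{F'}\to\Coker(a_{F'})\to H^2(V,M)\ .
\end{equation}
A class which becomes Selmer over $K$ localizes into $W_v$ at every $v$, so $T_{F'}$ embeds in $\prod_vW_v$.

\subsection{Unramified primes}\label{Unr}
Let $\Phi$ be the finite group of geometric components of the special fibre of the N\'eron model of $A/E$. A standard consequence of Lang's theorem \cite[Proposition I.3.8]{Mi1} is
\[ H^1(E^{ur}/E,A(E^{ur}))\simeq H^1(E^{ur}/E,\Phi)=\Phi/(\varphi-1)\Phi\ . \]
N\'eron models commute with unramified base change. Hence, if $v$ lies over a place $u\notin S$ of $F$, then $|W_v|\leqslant|\Phi_u|$, where $\Phi_u$ is the component group of $A/F_u$. In particular $W_v=0$ if $u\notin\Sigma$, and
\begin{equation}\label{Loc}
T_{F'}\iri\bigoplus_{v\mid\Sigma}W_v\ .
\end{equation}

\section{Control theorem for $\ell\neq p$}\label{SecL}
The only local input is the following classical count, which we recall because it needs no duality theorem.

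\begin{lem}\label{Tame}
If $\ell\ne p$, then $H^1(E,A)[\ell^\infty]$ is finite and $r(H^1(E,A)[\ell^\infty])\leqslant 4g$.
\end{lem}

\begin{proof}
Let $N=A[\ell^n]$ and let $I$ be the absolute inertia group of $E$. Inflation and restriction give
\[ 0\to N^I/(\varphi-1)N^I\to H^1(E,N)\to H^1(I,N)^{\varphi=1}\ . \]
The group $I$ is an extension of $\Z_\ell(1)$ by a group of order prime to $\ell$. So $H^1(I,N)=\Hom(\Z_\ell(1),N_I)$, which the Weil pairing identifies with the dual of $B[\ell^n]^I$. On a finite group the kernel and cokernel of $\varphi-1$ have equal order. Therefore
\[ |H^1(E,A)[\ell^n]|\leqslant|H^1(E,N)|\leqslant|A(E)[\ell^n]|\cdot|B(E)[\ell^n]|\ . \]
For $n=1$ the right side is at most $\ell^{4g}$. It is bounded in $n$, since the compact groups $A(E)$ and $B(E)$ have open pro-$p$ subgroups, given by their formal groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmL}]
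By Lemma \ref{Tame} and \eqref{Loc}, the group $T_{F'}$ is finite. By \eqref{Basic} and Lemma \ref{Lie}, the kernel of $a_{F'}$ is a subquotient of $M^c$, and so is its cokernel modulo a finite subgroup. Both are therefore cofinitely generated of corank at most $2gc$, and finite if $M$ is.
\end{proof}

\section{Control theorem for $\ell=p$}\label{SecP}

\subsection{The formal group}
\begin{defin}\label{DefOrd}
We say that $A/E$ has \emph{ordinary reduction} if it extends to a smooth separated commutative group scheme $\mathcal A/\OO_E$ whose special fibre is an extension of an ordinary abelian variety by a torus.
\end{defin}

This property is preserved by finite extensions of $E$. It holds for good ordinary and for multiplicative reduction, with $\mathcal A$ the identity component of the N\'eron model. Let $\wh A$ be the formal group of $\mathcal A$. For an algebraic or complete extension $L/E$, we abbreviate
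\[ \wh A(L):=\wh A(\m_L)=\Ker\{\mathcal A(\OO_L)\to\mathcal A(k_L)\}\subseteq A(L)\ . \]

We recall why $\wh A$ splits over $\OO_{\breve E}$. The formal groups of tori and of ordinary abelian varieties have $p^n$-torsion of multiplicative type. Hence $\wh A$ has height $g$, and the Cartier dual of the finite flat group $\wh A[p^n]$ has \'etale special fibre. This dual is then \'etale, and so constant over $\OO_{\breve E}$. Thus $\wh A[p^\infty]\simeq\mu_{p^\infty}^g$ over $\OO_{\breve E}$. Over this ring, commutative formal groups of finite height are equivalent to connected $p$-divisible groups \cite[Proposition 1]{Ta}, so $\wh A\simeq\wh{\mathbb G}_m^g$ there.

Let $X:=\Hom_{\OO_{\breve E}}(\wh A,\wh{\mathbb G}_m)\simeq\Z_p^g$, with $\varphi$ acting on the coefficients of power series. For every complete extension $\Omega$ of $\breve E$, evaluation of characters is an isomorphism
\begin{equation}\label{Torus}
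\wh A(\Omega)\simeq\Hom_{\Z_p}(X,1+\m_\Omega)\ ,
\end{equation}
compatible with the isometric automorphisms of $\Omega/E$. Put
\[ Y:=\Hom\big(X/(\varphi-1)X,\ \Q_p/\Z_p\big)\ ,\qquad\text{so that}\quad r(Y)\leqslant g\ , \]
where homomorphisms are $\Z_p$-linear. If the reduction is good, write $\ov A$ and $\ov B$ for the reductions of $A$ and $B$. Cartier duality between $\ov A[p^n]$ and $\ov B[p^n]$ gives a $\varphi$-equivariant isomorphism $X/p^nX\simeq\ov B(\ov{k}_E)[p^n]$. Comparing the kernel and cokernel of $\varphi-1$ on this finite group, we get $|Y[p^n]|=|\ov B(k_E)[p^n]|$ for all $n$. So in this case
\begin{equation}\label{Good}
|Y|\leqslant|\ov B(k_E)|\ .
\end{equation}

\subsection{Ramified primes}
For good reduction, the next lemma recovers the upper bound which \cite{BV} takes from \cite[Theorem 2]{T}.

\begin{lem}\label{Key}
If $A/E$ has ordinary reduction and $L/E$ is a finite Galois extension, then $H^1(L/E,\wh A(L))$ embeds in $Y$.
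\end{lem}

\begin{proof}
Put $\breve L=L\breve E$ and $I=\Gal(\breve L/\breve E)$. Let $\mathcal W\subseteq\Gal(LE^{ur}/E)$ consist of the elements inducing an integral power of $\varphi$ on $E^{ur}$. We view it as an abstract group, acting on $\breve L$ by continuity. It maps onto $\Gal(L/E)$, and the kernel is generated by the Frobenius of $\breve L/L$, whose fixed field is $L$. So inflation is an injection
\[ H^1(L/E,\wh A(L))\iri H^1(\mathcal W,\wh A(\breve L))\ . \]
Since $\mathcal W/I=\varphi^{\Z}$, we also have the exact sequence
\[ 0\to\wh A(\breve E)/(\varphi-1)\wh A(\breve E)\to H^1(\mathcal W,\wh A(\breve L))\to H^1(I,\wh A(\breve L))^{\varphi=1}\ . \]
The left term vanishes. Indeed, $\wh A(\breve E)$ is complete for the filtration by powers of a uniformizer of $E$, and on each graded piece $\ov k_E^{\,g}$ the map $\varphi-1$ is the coordinatewise surjection $x\mapsto x^{|k_E|}-x$.

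For the right term, apply Hilbert's Theorem 90 to the valuation sequence
\[ 1\to\OO_{\breve L}^*\to\breve L^*\to\Z\to0\ . \]
It gives $H^1(I,\OO_{\breve L}^*)\simeq\Z/|I|\Z$, and $\varphi$ acts trivially on this group because $\mathcal W$ preserves the valuation. The decomposition $\OO_{\breve L}^*=\ov k_E^{\,*}\times(1+\m_{\breve L})$ is $\mathcal W$-equivariant. So $C:=H^1(I,1+\m_{\breve L})$ is a cyclic $p$-group with trivial $\varphi$-action. As $I$ acts trivially on the free module $X$, \eqref{Torus} yields
\[ H^1(I,\wh A(\breve L))^{\varphi=1}=\Hom(X,C)^{\varphi=1}=\Hom\big(X/(\varphi-1)X,\ C\big)\iri Y\ .\qedhere \]
\end{proof}

\begin{prop}\label{Ord}
Let $A/E$ have ordinary reduction, and let $L/E$ be a Galois extension whose group $D$ is isomorphic to a closed subgroup of $G$. Then
\[ r(W(L/E))\leqslant g(c+1)\ . \]
If the reduction is good ordinary and $k_L$ is finite, then $|W(L/E)|\leqslant|\ov B(k_L)|\cdot|\ov A(k_L)|^c$.
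\end{prop}

\begin{proof}
For finite $L'/E$, the subgroup $\wh A(L')$ is open in the compact group $A(L')$. Hence $A(L)/\wh A(L)$ is a torsion group. With $Q$ its $p$-primary part, we have an exact sequence
\[ H^1(D,\wh A(L))\to W(L/E)\to H^1(D,Q)\ . \]
By Lemma \ref{Key}, the left term is a direct limit of groups embedding in $Y$, so it has $r\leqslant g$ and order at most $|Y|$. By Lemma \ref{Lie}, the right term is a subquotient of $Q^c$.

Let $\Omega$ be the completion of an algebraic closure of $L$; it is algebraically closed. Since $A(L)\cap\wh A(\Omega)=\wh A(L)$, the group $Q$ embeds in $A(\Omega)/\wh A(\Omega)$. By \eqref{Torus}, the group $\wh A(\Omega)\simeq(1+\m_\Omega)^g$ is $p$-divisible, so the map
\[ A(\Omega)[p]\longrightarrow\big(A(\Omega)/\wh A(\Omega)\big)[p] \]
is onto. As $|A(\Omega)[p]|\leqslant p^g$, we get $r(Q)\leqslant g$, which proves the first bound. For good reduction $Q$ embeds in $\ov A(k_L)$, and the second bound follows from \eqref{Good}.
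\end{proof}

\subsection{The global statement}
\begin{proof}[Proof of Theorem \ref{ThmP}]
By \eqref{Basic}, \eqref{Loc} and Lemma \ref{Lie}, the kernel of $a_{F'}$ is a subquotient of $M^c$, and its cokernel is an extension of a subquotient of $M^c$ by a subquotient of $\bigoplus_{v\mid\Sigma}W_v$. The group $M^c$ is cofinitely generated, independent of $F'$, and finite in case {\bf 3}. It remains to examine the finite sum.

If $v\nmid S$, then $W_v$ is finite by Section \ref{Unr}. If $v\mid S$, then $r(W_v)\leqslant g(c+1)$ by Proposition \ref{Ord}. This proves {\bf 1}.

Only the places above $S$ contribute to the corank. A place $u$ of $F$ with open decomposition group $G_u$ has at most $[G:G_u]$ places of $F'$ above it. This proves {\bf 2}.

In {\bf 3}, the hypothesis on inertia says that the residue field of $K$ above each $u\in S$ is finite. By Proposition \ref{Ord} and Section \ref{Unr}, every $W_v$ is then finite, of order bounded in terms of the place of $F$ below $v$. So the sum is finite. If all places of $\Sigma$ have open decomposition groups, the number of summands is bounded, and hence so is the order.
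\end{proof}

The following example is not needed for the proofs. It shows that bounded orders require a hypothesis on the decomposition groups at $S$.

\begin{exe}\label{Exe}
Let $F=\F_p(t)$ and let $A$ be an elliptic curve over $\F_p$ with a rational point of order $p$ (for instance $y^2+xy=x^3+1$ when $p=2$). Then $A[p]\simeq\mu_p\times\Z/p\Z$, and $A/F$ has good ordinary reduction everywhere. Let $\bigcup_nF_n$ be the Artin--Schreier--Witt $\Z_p$-extension attached to the Witt vector $(t,0,0,\dots)$, with $[F_n:F]=p^n$. It is totally ramified at $\infty$, unramified elsewhere, and totally split at $0$. Obtain $K$ from it by adjoining a root $z$ of $z^p-z=1/t$. Then $G\simeq\Z_p\times\Z/p\Z$ and $S=\{0,\infty\}$, and the residue fields of $K$ above $S$ equal $\F_p$. So inertia and decomposition groups agree at $S$, and $M\subseteq A(\F_p)$ is finite.

The Deuring--Shafarevich formula \cite{Su} for the $p$-ranks $\sigma_n$ of the fields $F_n$ reads $\sigma_{n+1}-1=p(\sigma_n-1)+(p-1)$. Hence $\sigma_n=0$, and the class number $h$ of $F_n$ is prime to $p$. Let $v_1,\dots,v_{p^n}$ be the places of $F_n$ above $0$, and choose $f_i\in F_n^*$ with divisor $h(v_i-\infty)$. Map the $f_i$ to $H^1_{fl}(F_n,A[p^\infty])$ through $F_n^*/F_n^{*p}=H^1_{fl}(F_n,\mu_p)$.

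For any completion $E$ we have $A(E)=A(\OO_E)$ and, by Lang's theorem, $H^1(\OO_E,A)=0$. So the Kummer image in $H^1_{fl}(E,A[p])$ is $H^1_{fl}(\OO_E,A[p])$. Thus the class of $f\in E^*$ dies in $H^1(E,A)$ exactly when $p$ divides the valuation of $f$. It follows that the $f_i$ become Selmer classes over $F_{n+1}(z)$ and span a subgroup $(\Z/p\Z)^{p^n}$ of $T_{F_n}$. By \eqref{Basic},
\[ |\Coker(a_{F_n})|\geqslant p^{p^n}/|M|^c\longrightarrow\infty\ . \]
\end{exe}

\section{$\Lambda$-modules}\label{SecMod}
Here $\ell$ is any prime, and for $\ell=p$ we assume ordinary reduction at $S$. Write $\Lambda(H)=\Z_\ell[[H]]$, and let $\vee$ denote the Pontrjagin dual. Our bounds on $r$ pass to direct limits, so an infinite base field needs no further local analysis (compare \cite[Theorems 4.8 and 6.4]{BV} and \cite[Theorem 1.9]{OT}).

\begin{cor}
Let $H\subseteq G$ be a closed subgroup such that $K'=K^H$ has finitely many places above $\Sigma$.
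\begin{itemize}
\item[{\bf 1.}] The map $\Sel_A(K')_\ell\to\Sel_A(K)_\ell^H$ has cofinitely generated kernel and cokernel over $\Z_\ell$.
\item[{\bf 2.}] If $H$ is pro-$\ell$ and $\Sel_A(K')_\ell$ is cofinitely generated over $\Z_\ell$, then $\Sel_A(K)_\ell^\vee$ is finitely generated over $\Lambda(H)$.
\end{itemize}
In particular, $\Sel_A(K)_\ell^\vee$ is finitely generated over $\Lambda(G)$.
\end{cor}

\begin{proof}
Section \ref{Unr}, Lemma \ref{Tame} and Proposition \ref{Ord} bound $r(W_v)$ independently of $F'$ and $v$. For $F'\subseteq K'$ the number of summands in \eqref{Loc} is bounded. By \eqref{Basic} and Lemma \ref{Lie}, so are $r(\Ker(a_{F'}))$ and $r(\Coker(a_{F'}))$. The map in {\bf 1} is the direct limit of these $a_{F'}$, which proves {\bf 1}.

In {\bf 2}, it follows that $\Sel_A(K)_\ell^H[\ell]$ is finite. Its dual is the quotient of $\Sel_A(K)_\ell^\vee$ by the maximal ideal of the local ring $\Lambda(H)$, so Nakayama's Lemma for compact modules applies.

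For the last assertion, take $H$ open and pro-$\ell$. Then $K'$ is a global field, over which the Selmer group is known to be cofinitely generated (see \cite[I.6]{Mi1} and, for $\ell=p$, \cite{Mi3}).
\end{proof}

\end{document}
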